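\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\title{On the amount of information in a measurement of finite duration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A measurement of finite duration on a signal of finite energy should yield finite information. We prove this, with an explicit bound, for every chiral conformal field theory, free or interacting. If the central charge is $c$, the duration $T$ and the mean signal energy $E$, the information in nats is at most
\[
\frac c3\,\ln\cosh\sqrt{\frac{3\pi ET}{c\hbar}} .
\]
The signals are arbitrary quantum states and need not be localized in the measurement interval. For every $E>0$ the bound is smaller than both the linear expression $\pi ET/2\hbar$ and Pendry's expression $\sqrt{\pi cET/3\hbar}$. For photons in a transmission line it is asymptotically attained for small and for large $ET$. It follows from an inequality for the relative entropy to the thermal state, whose additive constant is optimal in every theory and at every temperature. A bound on the number of distinguishable measurement results is a consequence.
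\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}
In classical field theory a noiseless signal of any energy can carry unlimited information. Quantum theory changes this. Lebedev and Levitin \cite{ll} and Pendry \cite{pe} found that a stationary beam in one free bosonic channel carries at most $\sqrt{\pi ET/3}$ nats when it delivers the energy $E$ during a long time $T$ (cf.\ \cite{cd}; we put $\hbar=1$). Bremermann and Bekenstein \cite{br,be1} proposed limits linear in $ET$. Bekenstein \cite{be2} treated signals of finite duration by counting occupation states of modes. Orthuber \cite{or} argued from the quantization of photon energy that an experiment of finite duration has finitely many possible results, and hence finite information. His theorem is qualitative and gives no bound for their number.

Counting modes does not settle the question in a local field theory. The observables of a time interval have continuous spectra, the vacuum restricted to them is a mixed state of infinite entropy, and a signal can lower this entropy as well as raise it. Building on Casini \cite{ca}, Bousso \cite{bo} obtained a bound of order $ET$ under the assumption that no signal lowers it, and left the other case open (see also \cite{hw}). Linear bounds on the relative entropy to the vacuum have since been proved for localized states \cite{lo}, approximately localized states \cite{hl} and wave packets \cite{hlm}. Braunstein and Wang \cite{bw} determined the largest modular energy of an interval in a chiral theory; it grows like $\pi ET/2$. For Gaussian channels with finitely many modes, Gao and Adesso \cite{ga} reduced the capacity to an optimization over covariance matrices. They bound an entanglement entropy from below by an energy, with equality at a distinguished pure state. Our argument has the same pattern, but does not use their results.

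We show below that in every chiral conformal theory the obtainable information satisfies
\begin{equation}\label{main}
C(E,T)\le\frac c3\ln\cosh\sqrt{\frac{3\pi ET}{c}} .
\end{equation}
Nothing is assumed about the signals except their mean energy. For these theories this removes Bousso's assumption and lowers the growth from $ET$ to $\sqrt{ET}$, with the best possible constant. It also proves Pendry's limit at every finite duration, for nonstationary signals and interacting fields. To our knowledge even this consequence is new. The linear estimate of Section \ref{vac} is an auxiliary step; the main results are Theorems \ref{thA} and \ref{thB}. We treat fields moving one way along a line, and we do not take up the statements of \cite{or} about rational numbers.

\section{Information from measurements of finite duration}

\subsection{Signals and measurements}

\subsubsection{The field}\label{field}
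A chiral field depends on one real variable $x$, the time at which it passes the detector. We describe it by a local, diffeomorphism covariant conformal net on the circle $\R\cup\{\infty\}$, with central charge $c>0$. A photon line has $c=1$, and $N$ such lines have $c=N$. We use the following standard facts \cite{gl,fh}.

To each open, nondense interval $J$ belongs a factor $\A(J)$. Its commutant is the algebra of the complementary interval. The vacuum vector $\Omega$, with state $\omega$, is cyclic and separating for $\A(J)$. Orientation preserving diffeomorphisms $f$ act projectively by unitaries with $U(f)\A(J)U(f)^*=\A(fJ)$. If $f$ is the identity outside $J$, then $U(f)\in\A(J)$. So the action of $U(f)$ on $\A(J)$ depends only on $f|_J$. M\"obius maps fix $\Omega$. The generator $H$ of translations is positive, and $E(\psi)$ denotes its expectation in $\psi$.

Let $\V$ be the space of smooth vectors for the rotations of the circle. It is invariant under all $U(f)$. The flow of a smooth vector field $h(x)\partial_x$ on the circle is implemented by $e^{is\Theta(h)}$, where $\Theta$ is the stress tensor, and $H=\Theta(1)$. A unit vector $\psi\in\V$ lies in the domain of every $\Theta(h)$ and has a smooth energy density $t_\psi(x)=O(x^{-4})$, with $\langle\psi,\Theta(h)\psi\rangle=\int h\,t_\psi$. It transforms by
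\begin{equation}\label{schw}
t_\psi(x)=f'(x)^2\,t_{U(f)\psi}(f(x))-\frac{c}{24\pi}\{f,x\},\qquad
\{f,x\}=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2 .
\end{equation}
The vacuum modular group of $\A(-1,1)$ is $\Delta^{is}=e^{-is\Theta(\pi(1-x^2))}$. For other intervals it follows by M\"obius covariance. As $|s|\to\infty$, $\Delta^{is}$ tends weakly to the projection onto $\Omega$.

\subsubsection{Definition (Measurement of duration $T$)}
Put $\ell=T/2$ and $I=(-\ell,\ell)$. A \emph{measurement of duration $T$} is a normalized positive operator valued measure with values in $\A(I)$. Its set of results is arbitrary and may be a continuum.

A sender chooses with probability $p_i$ a density matrix $\rho_i$ on the Hilbert space of the whole field. We write $C(E,T)$ for the supremum of the Shannon mutual information between $i$ and the result. It is taken over all measurements of duration $T$ and all ensembles with $\sum p_iE(\rho_i)\le E$.\footnote{Mutual information is the supremum over finite partitions of both variables. So finite ensembles and finite sets of results already give the full supremum. The energy of the apparatus is not restricted.}

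\subsection{Information and relative entropy}
Let $S(\varphi\|\sigma)$ be Araki's relative entropy. For a vector state we also write $S(\psi\|\sigma)=-\langle\psi,\ln\Delta_{\sigma,\psi}\,\psi\rangle$, where $\Delta_{\sigma,\psi}$ is the relative modular operator. We need three properties \cite[Ch.~5]{op}.
\begin{itemize}
\item[(R1)] On the states of a unital $C^*$-algebra, $S$ is nonnegative and jointly weak$^*$ lower semicontinuous. It does not increase under unital completely positive maps.
\item[(R2)] For $\bar\varphi=\sum p_i\varphi_i$ we have
$\sum p_iS(\varphi_i\|\sigma)=S(\bar\varphi\|\sigma)+\chi$, where the Holevo quantity $\chi=\sum p_iS(\varphi_i\|\bar\varphi)$ lies between $0$ and $-\sum p_i\ln p_i$.
\item[(R3)] A normal state $\varphi$ with marginals $\varphi_1,\varphi_2$ on a tensor product satisfies
$S(\varphi\|\sigma_1\otimes\sigma_2)\ge S(\varphi_1\|\sigma_1)+S(\varphi_2\|\sigma_2)$.
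\end{itemize}
By (R1) the information from a measurement of duration $T$ is at most the Holevo quantity of the signals on $\A(I)$. By (R2), for every normal state $\sigma$ of $\A(I)$,
\begin{equation}\label{hol}
\chi\le\sum_i p_i\,S(\rho_i\|\sigma)_{\A(I)} .
\end{equation}
We first estimate the right side for the vacuum. Then we transport that estimate to a thermal state.

\subsection{Comparison with the vacuum}\label{vac}
For a unit vector $\psi$ let $D_\psi(a,b)=S(\psi\|\omega)_{\A(a,b)}$. The aim of this section is the estimate (\ref{lin}).

\subsubsection{Entropy of half lines}
Put $L(x)=D_\psi(-\infty,x)$ and $R(x)=D_\psi(x,\infty)$. By (R1), $L$ increases and $R$ decreases. Call $\psi$ \emph{regular} if $E(\psi)$, $L(x)$ and $R(x)$ are finite for some $x$. Ceyhan and Faulkner, proving a conjecture of Wall \cite{wa}, showed the following for regular $\psi$ \cite[Lemmas 1 and 2, Corollary 1, and the quantum null energy condition]{cf}.
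\begin{itemize}
\item[(Q1)] $L$ and $R$ are finite and convex on $\R$, and
\[
L(y)-L(x)+R(x)-R(y)=2\pi(y-x)E(\psi).
\]
In particular $0\le L'\le2\pi E(\psi)$.
\item[(Q2)] Let $L$ be differentiable at $y$, and let $\Delta$ be the vacuum modular operator of $\A(y,\infty)$. There are unit vectors $\psi_s$, $s\ge0$, such that $\psi_s$ gives the same state as $\psi$ on $\A(-\infty,y)$, $\Delta^{is}\psi_s$ gives the same state as $\psi$ on $\A(y,\infty)$, and\footnote{In the notation of \cite{cf}, our $\psi_s$ is $\Delta^{-is}u'_{-s}\psi$, where $u'$ is the Connes cocycle of the commutant. The factor $\Delta^{-is}$ multiplies the energy by $e^{-2\pi s}$. The vector $\psi$ need not be cyclic or separating.}
\[
2\pi E(\psi_s)=L'(y)-e^{-2\pi s}R'(y)\le2\pi E(\psi).
\]
\end{itemize}
We mark quantities belonging to $\psi_s$ by the index $s$. Then $L_s=L$ on $(-\infty,y]$ and $R_s(y)=R(y)$. So $\psi_s$ is regular too.

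\subsubsection{Approximation by regular states}\label{core}
Fix an interval $J$ and put $\Phi(\xi)=\|\xi\|^2D_{\xi/\|\xi\|}(J)$, with $\Phi(0)=0$. Let $\eta+\xi$ be a unit vector and $\epsilon>0$. The vector functionals satisfy
\[
\omega_{\eta+\xi}\le(1+\epsilon)\,\omega_\eta+(1+\epsilon^{-1})\,\omega_\xi=:\nu\varphi ,
\]
where $\varphi$ is a state and $\nu=(1+\epsilon)\|\eta\|^2+(1+\epsilon^{-1})\|\xi\|^2$. Thus $\varphi$ is also a mixture containing $\omega_{\eta+\xi}$ with weight $1/\nu$. We apply (R2) to both decompositions of $\varphi$. With the binary entropy $h_2$ this gives
\begin{equation}\label{tri}
\Phi(\eta+\xi)\le(1+\epsilon)\Phi(\eta)+(1+\epsilon^{-1})\Phi(\xi)+\nu\,h_2(1/\nu).
\end{equation}
In particular the vectors with finite $\Phi$ form a linear space.

Let $\mathcal D$ be the span of all vectors $W\Omega\in\V$, where $W$ is a unitary in some $\A(J)$. This space is M\"obius invariant. If a selfadjoint local operator is smeared smoothly over small rotations, the resulting $Y$ has $e^{i\lambda Y}\Omega\in\mathcal D$ for all real $\lambda$. Differentiating in $\lambda$ and using the cyclicity of $\Omega$ shows that $\mathcal D$ is dense. Being also translation invariant, it is a core for $H$, and hence for $H^{1/2}$.

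All unit vectors of $\mathcal D$ are regular. Indeed, for an interval $K\supset J$ we have
\begin{equation}\label{unit}
D_{W\Omega}(K)=-\langle W\Omega,\ln\Delta_K\,W\Omega\rangle<\infty ,
\end{equation}
because $W\Omega$ and $\Omega$ agree on $\A(K)'$ and $W\Omega\in\V$. If $x\in\R$ lies outside $\bar J$, each of the two half lines ending at $x$ is contained in such a $K$. So $W\Omega$ is regular. By (Q1) and (\ref{tri}) the same holds for normalized linear combinations.

\subsubsection{Adjacent intervals}
We show that for regular $\psi$ and $a<y$
\begin{equation}\label{sup}
D_\psi(a,y)\le R(a)-R(y).
\end{equation}
The left side increases in $y$ and the right side is continuous. So we may assume that $L$ is differentiable at $y$, and take $\psi_s$ from (Q2). By (Q1),
\[
R_s(a)=R(y)+2\pi(y-a)E(\psi_s)-L(y)+L(a)\le R(a).
\]
By locality, $\pi_s(X\otimes Y)=X\Delta^{-is}Y\Delta^{is}$ defines a unital $*$-homomorphism from the maximal $C^*$-tensor product of $\A(a,y)$ and $\A(y,\infty)$ into $\A(a,\infty)$. As $s\to\infty$, $\omega\circ\pi_s$ tends weak$^*$ to $\omega\otimes\omega$. Let $\varphi$ be a weak$^*$ cluster point of $\omega_{\psi_s}\circ\pi_s$. By (Q2) both its marginals are those of $\psi$. By (R1),
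\[
S(\varphi\|\omega\otimes\omega)\le R(a)<\infty .
\]
Finiteness implies that $\varphi$ is normal in the representation given by $\omega\otimes\omega$, that is, on the von Neumann tensor product. Now (R3) gives (\ref{sup}).

\subsubsection{Convexity in the end point}\label{conv}
From (\ref{sup}) and (Q1) we get
\begin{equation}\label{crude}
D_\psi(a,y)\le2\pi(y-a)E(\psi)
\end{equation}
for regular $\psi$. Let now $\psi$ be any unit vector of finite energy. Choose unit vectors $\psi_n\in\mathcal D$ converging to $\psi$ in the graph norm of $H^{1/2}$. By lower semicontinuity (\ref{crude}) holds for $\psi$, and thus for all unit vectors of finite energy.

Hence $\Phi(\psi_n-\psi)\to0$ for $J=(a,y)$. We insert $\eta=\psi$ and $\xi=\psi_n-\psi$ into (\ref{tri}), and let first $n\to\infty$ and then $\epsilon\to0$. Together with lower semicontinuity this shows $D_{\psi_n}(a,y)\to D_\psi(a,y)$.

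The M\"obius map $m(x)=-1/(x-a)$ sends $(a,y)$ to $(-\infty,m(y))$. The vector $U(m)\psi_n\in\mathcal D$ is regular, so by (Q1) $D_{\psi_n}(a,y)$ is a convex function of $-1/(y-a)$. If $\phi$ is convex, so is $r\mapsto r\phi(-1/r)$ for $r>0$. Passing to the limit, we find that
\[
G(y):=(y-a)\,D_\psi(a,y)
\]
is convex on $(a,\infty)$ for every unit vector $\psi$ of finite energy.

\subsubsection{The linear estimate}
Let $\psi$ be regular and let $L$ and $G$ be differentiable at $y>a$. Take $\psi_s$ from (Q2) and a point $r>y$. The convex function $L_s$ agrees with $L$ up to $y$, so $L_s(r)\ge L(y)+(r-y)L'(y)$. Applying (\ref{sup}) and (Q1) to $\psi_s$ gives
\[
D_{\psi_s}(a,r)\le2\pi(r-a)E(\psi_s)-L(y)-(r-y)L'(y)+L(a).
\]
For $s\to\infty$ the right side tends to
\[
B(y):=(y-a)L'(y)-L(y)+L(a)=\int_a^y\big(L'(y)-L'(x)\big)\,dx .
\]
The function $G_s$ is convex by \ref{conv}, and it agrees with $G\ge0$ up to $y$. Therefore
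\[
G'(y)\le\frac{G_s(r)-G(y)}{r-y}\le\frac{r-a}{r-y}\,D_{\psi_s}(a,r).
\]
Letting $s\to\infty$ and then $r\to\infty$ yields $G'(y)\le B(y)$ for almost all $y$. By (\ref{crude}), $G(a+)=0$. Since $0\le L'\le2\pi E(\psi)$, integration gives
\[
G(b)\le\int_a^b(2y-a-b)L'(y)\,dy\le2\pi E(\psi)\,\frac{(b-a)^2}{4}.
\]
By \ref{core} and lower semicontinuity we obtain, for every unit vector,
\begin{equation}\label{lin}
D_\psi(a,b)\le\frac\pi2\,(b-a)\,E(\psi).
\end{equation}

\subsection{Change of the reference state}
From here on all relative entropies refer to $\A(I)$.

\subsubsection{Reparametrized vacuum states}
Let $f$ be a diffeomorphism of the circle which maps $I$ onto $(-1,1)$. Put
\[
\sigma_f=\omega\circ\Ad U(f)\big|_{\A(I)},\qquad v_f=\frac{\pi}{f'},\qquad w_f=(1-f^2)\,v_f .
\]
The modular group of $\sigma_f$ is $\Ad e^{-is\Theta(w_f)}$, so $w_f$ acts as a local inverse temperature. On $I$ we have $(\artanh f)'=\pi/w_f$. Thus $w_f|_I$ determines $f|_I$ up to a M\"obius map, and it determines $\sigma_f$. By (\ref{schw}) the vector $U(f)^*\Omega\in\V$, which represents $\sigma_f$, has on $I$ the energy density
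\begin{equation}\label{tw}
t[w]=\frac{c}{24\pi}\Big(\frac{2\pi^2}{w^2}+\frac{w''}{w}-\frac{w'^2}{2w^2}\Big),\qquad w=w_f .
\end{equation}
By (\ref{lin}), for every unit vector $\psi\in\V$,
\[
S(\psi\|\sigma_f)=D_{U(f)\psi}(-1,1)\le\pi E(U(f)\psi)<\infty .
\]
Suppose in addition that $f(x)$ is a fixed multiple of $x$ for large $|x|$. We have $v_f\{f,x\}=-v_f''+v_f'^2/2v_f$, so (\ref{schw}) turns the last inequality into
\begin{equation}\label{linf}
S(\psi\|\sigma_f)\le\int_\R v_f\,t_\psi+\frac{c}{48\pi}\int_\R\frac{v_f'^2}{v_f}.
\end{equation}
For $\psi=U(f)^*\Omega$ both sides vanish.

\subsubsection{The difference of two relative entropies}
Define
\begin{equation}\label{Gam}
\Gamma(f)=-\frac c{12}\ln\big(f'(\ell)f'(-\ell)\big)+\frac{c}{48\pi}\int_I\frac{w_f'^2-4\pi^2}{w_f}.
\end{equation}
The integrand is bounded, because $w_f'=-2\pi f+(1-f^2)v_f'$ gives
\begin{equation}\label{reg}
\frac{w_f'^2-4\pi^2}{w_f}=\frac{v_f'^2-(2\pi+fv_f')^2}{v_f}.
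\end{equation}
Let $f$ and $g$ both map $I$ onto $(-1,1)$, and suppose that $h=(w_g-w_f)1_I$ has compact support in $I$. We show that for every unit vector $\psi\in\V$
\begin{equation}\label{change}
S(\psi\|\sigma_g)=S(\psi\|\sigma_f)+\int_I h\,t_\psi+\Gamma(g)-\Gamma(f).
\end{equation}
For states $\psi$ which are themselves reparametrized vacua, Hollands \cite{ho} and Panebianco \cite{pa} computed relative entropies from the modular flow in a similar way.

The unitary $y_s=e^{-is\Theta(w_f+h)}e^{is\Theta(w_f)}$ implements a diffeomorphism which is the identity outside $I$. So it lies in $\A(I)$. It is a continuous cocycle for the modular group of $\sigma_f$, and it carries this group into that of $\sigma_g$. Since $\A(I)$ is a factor, the Connes cocycle $(D\sigma_g:D\sigma_f)_s$ equals $e^{-i\kappa s}y_s$ for a real number $\kappa$. Hence
\[
\langle\psi,\Delta_{\sigma_g,\psi}^{is}\psi\rangle
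=e^{-i\kappa s}\Big(\langle\psi,\Delta_{\sigma_f,\psi}^{is}\psi\rangle
+\langle(y_s^*-1)\psi,\Delta_{\sigma_f,\psi}^{is}\psi\rangle\Big).
\]
Both relative entropies are finite. So the two characteristic functions $\langle\psi,\Delta^{is}_{\sigma,\psi}\psi\rangle$ have derivative $-iS(\psi\|\sigma)$ at $s=0$. Also $(y_s^*-1)\psi/s\to i\Theta(h)\psi$ in norm. Differentiation gives (\ref{change}) with $\kappa$ in place of $\Gamma(g)-\Gamma(f)$.

To find $\kappa$, put $w_\lambda=w_f+\lambda h$ for $0\le\lambda\le1$. On $I$ this function is positive and belongs to $f_\lambda(x)=\tanh\int_0^x\pi/w_\lambda$. Near each end point $f_\lambda$ is a M\"obius function of $f$, so it extends to a diffeomorphism of the circle. Let $\kappa(\lambda)$ be the constant for the pair $f,f_\lambda$, and put $e(\lambda)=\int h\,t[w_\lambda]$. The identity just proved, with $\psi=U(f_\lambda)^*\Omega$, gives
\[
0\le S(\sigma_{f_\lambda}\|\sigma_{f_{\lambda'}})=(\lambda'-\lambda)e(\lambda)+\kappa(\lambda')-\kappa(\lambda).
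\]
The same holds with $\lambda$ and $\lambda'$ exchanged, and $e$ is continuous. So $d\kappa/d\lambda=-e$. By (\ref{tw}) and an integration by parts,
\[
-e(\lambda)=\frac{c}{48\pi}\int_I\frac{\partial}{\partial\lambda}\,\frac{4\pi^2+w_\lambda'^2}{w_\lambda},
\]
and therefore
\[
\kappa=\frac{c}{48\pi}\int_I\Big(\frac{4\pi^2+w_g'^2}{w_g}-\frac{4\pi^2+w_f'^2}{w_f}\Big).
\]
This equals $\Gamma(g)-\Gamma(f)$, because
\[
\int_I\Big(\frac\pi{w_g}-\frac\pi{w_f}\Big)=\Big[\artanh g-\artanh f\Big]_{-\ell}^{\ell}
=\frac12\ln\frac{f'(\ell)f'(-\ell)}{g'(\ell)g'(-\ell)} .
\]
So (\ref{change}) is proved.

\subsection{Comparison with thermal radiation}\label{therm}
Fix an inverse temperature $\beta>0$ and put
\[
k=\frac\pi\beta,\qquad z=k\ell=\frac{\pi T}{2\beta},\qquad \mu=\beta\tanh z .
\]
The geometric thermal state $\omega_\beta$ is the vacuum pulled back by $x\mapsto e^{2kx}$ \cite{cltw}. By M\"obius invariance its restriction to $\A(I)$ is $\sigma_g$, where near $\bar I$
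\[
g(x)=\frac{\tanh kx}{\tanh z},\qquad w_g=\mu-q,\qquad q(x):=\mu\,\frac{\sinh^2kx}{\sinh^2z}.
\]

\subsubsection{Choice of the reparametrization}
When (\ref{linf}) is inserted into (\ref{change}), the energy density appears with the weight $v_f+(w_g-w_f)1_I$. We choose $f$ so that this weight is constant, for then only the total energy remains. Let $u$ be the odd function with
\[
u(x)=\frac{\sinh kx}{\sinh z\,\cosh(z-kx)}\quad(0\le x\le\ell),\qquad
u(x)=1+\frac\pi\mu(x-\ell)\quad(x\ge\ell).
\]
It is $C^1$, piecewise smooth and increasing, and it maps $I$ onto $(-1,1)$. Differentiation gives $v_u=\mu\cosh^2(z-k|x|)$ on $I$ and $v_u=\mu$ outside. So $u^2v_u=q$ on $I$, and
\begin{equation}\label{flat}
v_u+(w_g-w_u)1_I=\mu\quad\text{on }\R .
\end{equation}

\subsubsection{Smoothing}
The function $u$ does not meet the hypotheses of (\ref{linf}) and (\ref{change}) at $0$, $\pm\ell$ and $\infty$. We modify it there. Let $\theta$ be a smooth even function of compact support which equals $1$ near $0$. Put
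\[
\tilde u_0(x)=u'(0)\,x,\qquad \tilde u_\ell=\frac{g-\tau}{1-\tau g},\qquad \tilde u_{-\ell}(x)=-\tilde u_\ell(-x),
\]
where $\tau\in(-1,1)$ is fixed by $\frac{1+\tau}{1-\tau}\,g'(\ell)=u'(\ell)$. Near each $x_0\in\{0,\pm\ell\}$ replace $u$ by
\[
u+\theta\big(n(x-x_0)\big)\,(\tilde u_{x_0}-u).
\]
Outside $I$, $u$ is the sum of $\pi x/\mu$ and a constant multiple of $\operatorname{sgn}x$. Multiply the second term by $\theta(x/n)$.

For large $n$ the result is a smooth diffeomorphism $f_n$ of the circle. It maps $I$ onto $(-1,1)$ and equals $\pi x/\mu$ for large $|x|$. Near $\pm\ell$ it differs from $g$ by a M\"obius map fixing $\pm1$, so $w_{f_n}=w_g$ there.

The difference $\tilde u_{x_0}-u$ vanishes at $x_0$ together with its first derivative. So the modification near $x_0$ changes the $j$-th derivative by $O(n^{j-2})$ on a set of length $O(1/n)$, for $0\le j\le3$. The modification at infinity changes it by $O(n^{-j})$ on a set of length $O(n)$, for $1\le j\le3$. Consequently
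\begin{equation}\label{appr}
f_n'\to u'\ \text{uniformly},\qquad f_n''\to u''\ \text{in }L^2(\R),\qquad \sup_n\|f_n'''\|_{L^1(\R)}<\infty .
\end{equation}
Now (\ref{linf}) and (\ref{change}) give, for unit vectors $\psi\in\V$,
\begin{equation}\label{nth}
S(\psi\|\omega_\beta)\le\int_\R\mu_n\,t_\psi+F_n ,
\end{equation}
where
\[
\mu_n=v_{f_n}+(w_g-w_{f_n})1_I,\qquad
F_n=\Gamma(g)-\Gamma(f_n)+\frac c{48\pi}\int_\R\frac{v_{f_n}'^2}{v_{f_n}} .
\]
Since $u'$ has a positive lower bound, (\ref{flat}) and (\ref{appr}) show that $\mu_n\to\mu$ uniformly.

\subsubsection{Calculation of the constant}
By (\ref{Gam}), (\ref{reg}) and (\ref{appr}), $F_n$ tends to
\[
F=\frac c6\ln\frac{u'(\ell)}{g'(\ell)}+\frac c{48\pi}\int_I\Big(\frac{w_g'^2-4\pi^2}{w_g}+\frac{(2\pi+uv_u')^2}{v_u}\Big).
\]
Here $u'(\ell)/g'(\ell)=\cosh^2z$. From $u^2v_u=q$ and $\pi=\mu k\coth z$ we get
\[
\frac{(2\pi+uv_u')^2}{v_u}=\frac{q'^2}{q}=4\mu k^2\,\frac{\cosh^2kx}{\sinh^2z},\qquad
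\frac{w_g'^2-4\pi^2}{w_g}=-4\mu k^2\,\frac{\sinh^2z+\cosh^2kx}{\sinh^2z}.
\]
So the integrand is the constant $-4\mu k^2$, and
\[
F=\frac c3\ln\cosh z-\frac c6\,z\tanh z .
\]
Because $t_\psi$ is integrable, (\ref{nth}) gives $S(\psi\|\omega_\beta)\le\mu E(\psi)+F$ for unit vectors $\psi\in\V$. This extends to all unit vectors of finite energy by (R1), since $\V$ contains the core $\mathcal D$. It extends to density matrices by their spectral decomposition, (R2) and (R1).

For $\psi_n=U(f_n)^*\Omega$ there is equality in (\ref{nth}). The energy densities $t_{\psi_n}=-\frac{c}{24\pi}\{f_n,x\}$ are bounded in $L^1$ by (\ref{appr}). Therefore $S(\psi_n\|\omega_\beta)-\mu E(\psi_n)\to F$, and $F$ cannot be lowered.

\section{The number of distinguishable measurement results}
Section \ref{therm} has proved the following statement.

\subsection{Theorem (Distance from the thermal state)}\label{thA}
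\emph{In every conformal net with central charge $c$, for every interval $I$ of length $T$, every $\beta>0$ and every density matrix $\rho$,
\[
S(\rho\|\omega_\beta)_{\A(I)}\le\beta\tanh(z)\,E(\rho)+\frac c3\ln\cosh z-\frac c6\,z\tanh z,
\qquad z=\frac{\pi T}{2\beta}.
\]
For each net and all $T$ and $\beta$, the additive constant is the smallest possible.}

\medskip
We insert this into (\ref{hol}) and, for $E>0$, choose $z=\sqrt{3\pi ET/c}$. At this temperature the thermal state has the energy $E$ within $I$. Then $\beta E=cz/6$, and the two terms containing $\tanh z$ cancel. The case $E=0$ follows by letting $E$ decrease to $0$. Since $\ln\cosh z<\min(z^2/2,\,z)$ for $z>0$, we arrive at the main result.

\subsection{Theorem (Information from a measurement)}\label{thB}
\emph{In every conformal net with central charge $c$, the information which a measurement of duration $T$ gives about signals of mean energy at most $E$ satisfies
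\[
C(E,T)\le\frac c3\ln\cosh\sqrt{\frac{3\pi ET}{c}} .
\]
The same bound holds for the Holevo quantity on $\A(I)$. For $E>0$ it is strictly smaller than both $\pi ET/2$ and $\sqrt{\pi cET/3}$.}

\subsection{Counting results}
The possible readings of an apparatus may form a continuum, as they do for a field strength. The number of alternatives which the apparatus can tell apart is nevertheless finite. Suppose that $M$ equally probable signals of mean energy at most $E$ are identified with error probability $\epsilon$. By Fano's inequality, $(1-\epsilon)\ln M-h_2(\epsilon)$ is at most the right side of (\ref{main}). In particular the largest number $M(E,T)$ of signals which can be identified without error satisfies
\begin{equation}\label{count}
M(E,T)\le\Big(\cosh\sqrt{3\pi ET/c}\Big)^{c/3}.
\end{equation}
For example, one error-free bit on one photon line requires
\[
ET\ge\frac{(\arcosh 8)^2}{3\pi}>0.81 .
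\]
The linear expression and Pendry's expression would give about $0.44$ and $0.46$.

\subsection{Example of the photon line}
The photon line is the net of the $U(1)$ current on Fock space. With $\hat f(p)=\int f(x)e^{ipx}dx$ its field and energy are
\[
j(f)=\int_0^\infty\!\sqrt{\frac p{2\pi}}\,\big(\hat f(-p)a(p)+\hat f(p)a(p)^*\big)dp,\qquad
H=\int_0^\infty\! p\,a(p)^*a(p)\,dp ,
\]
so that $[j(f_1),j(f_2)]=i\int f_1f_2'$. We construct signals which approach the bound.

\subsubsection{Large energy}
Fix $0<\Lambda<T$ and a real even $\zeta\in C_c^\infty(I)$ with $\sum_{r\in\mathbb Z}\zeta(x+r\Lambda)^2=1$. For $n\ge1$ put $k_n=2\pi n/\Lambda$ and
\[
d_n=\frac{j(\zeta e^{ik_nx})}{\sqrt{k_n\Lambda}}=\int_0^\infty\big(\alpha_n(p)a(p)+\gamma_n(p)a(p)^*\big)dp .
\]
Here $\alpha_n$ and $\gamma_n$ are the real functions $\sqrt{p/(2\pi k_n\Lambda)}\,\hat\zeta(p\mp k_n)$. For integers $r$ we have $\int\zeta^2e^{2\pi irx/\Lambda}dx=\Lambda\delta_{r0}$. This gives $[d_m,d_n^*]=\delta_{mn}$ and $[d_m,d_n]=0$.

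So $d_1,\dots,d_K$ generate a type I factor in $\A(I)$, and Fock space splits into these $K$ oscillators and a remainder. Let $\rho_m$ be the product of the oscillator state with occupation numbers $m=(m_1,\dots,m_K)$ and the reduced vacuum of the remainder. A measurement of the occupation numbers has duration $T$ and identifies $m$ without error.

To find the energy, write
\[
a(p)=a_0(p)+\sum_{n\le K}\big(\alpha_n(p)d_n-\gamma_n(p)d_n^*\big).
\]
After smearing in $p$, the operator $a_0$ commutes with all $d_n$ and $d_n^*$, $n\le K$, and acts on the remainder. The vector $a_0(p)\Omega$ is the one-particle vector $\sum_n(\gamma_n(p)\alpha_n-\alpha_n(p)\gamma_n)$. All mixed terms have expectation zero in $\rho_m$. Hence
\[
E(\rho_m)=\sum_{n\le K}m_n\varepsilon_n+\sum_{n\le K}\|p^{1/2}\gamma_n\|^2
+\int_0^\infty\! p\,\Big\|\sum_{n\le K}\big(\gamma_n(p)\alpha_n-\alpha_n(p)\gamma_n\big)\Big\|^2dp ,
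\]
where by Plancherel's theorem
\[
\varepsilon_n=\int_0^\infty p\,(\alpha_n^2+\gamma_n^2)\,dp=k_n+\frac{\|\zeta'\|^2}{k_n\Lambda}.
\]
The norms of $\alpha_n$ and $p^{1/2}\alpha_n$ grow at most polynomially in $n$. Those of $\gamma_n$ and $p^{1/2}\gamma_n$ decrease faster than any power. So the last two terms of $E(\rho_m)$ are together bounded by a number $E_0$ independent of $K$.

Given $\delta>0$, choose $n_0$ with $\varepsilon_n\le(1+\delta)k_n$ for $n\ge n_0$. Let $K$ be the integer part of $(E-E_0)\Lambda/(2\pi(1+\delta))$. Then $E(\rho_m)\le E$ whenever $m_n=0$ for $n<n_0$ and $\sum nm_n\le K$. Deleting the parts smaller than $n_0$ from the partitions of $K$ shows that there are at least $P(K)/(K+1)^{n_0}$ such sequences, where $P(K)$ is the number of partitions. By \cite{hr}, $\ln P(K)\sim\pi\sqrt{2K/3}$. We let $E\to\infty$, and then $\delta\to0$ and $\Lambda\to T$. This gives
\begin{equation}\label{high}
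\ln M(E,T)\ge(1-o(1))\sqrt{\pi ET/3}\qquad(E\to\infty).
\end{equation}

\subsubsection{Small energy}
Here we send rare strong pulses, as in the theory of capacity per unit cost \cite{ve}. For real $0\ne f\in C_c^\infty(I)$ let $\varphi_f$ be the state of $e^{ij(f)}\Omega$. Its energy density is $f'^2/2$, and its energy is $e=\frac12\int f'^2$. By (\ref{unit}),
\[
S(\varphi_f\|\omega)=\frac12\int_I\frac{2\pi(\ell^2-x^2)}{T}\,f'^2 .
\]
Given $\delta>0$, this exceeds $(1-\delta)\pi Te/2$ if $f$ is supported close enough to $0$.

The algebra $\A(I)$ is hyperfinite (a consequence of the split property \cite{mtw}). By martingale convergence of the relative entropy \cite{op}, the same strict inequality holds on some finite dimensional subalgebra. Hiai and Petz \cite{hp} proved that in finite dimensions the relative entropy per copy is attained asymptotically by measurements on many copies. So for some $n$ there is a measurement in $\A(I)^{\otimes n}$, with finitely many results, whose distributions $Q_1$ in $\varphi_f^{\otimes n}$ and $Q_0$ in $\omega^{\otimes n}$ satisfy
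\[
(1-\delta)\,\pi Tne/2<S(Q_1\|Q_0)<\infty .
\]
An orthogonal rotation of the $n$ currents is an automorphism of $\A(I)^{\otimes n}$ which fixes the vacuum. A suitable one carries $\varphi_f^{\otimes n}$ to $\varphi_{\sqrt nf}\otimes\omega^{\otimes(n-1)}$. We rotate the measurement and take the vacuum expectation in the last $n-1$ factors. This gives a measurement in $\A(I)$ with distribution $Q_1$ in $\varphi_{\sqrt nf}$ and $Q_0$ in $\omega$.

Now send $\varphi_{\sqrt nf}$ with probability $p=E/(ne)$, and the vacuum otherwise. The mean energy is $E$, and the information is $pS(Q_1\|Q_0)+o(p)$ as $p\to0$. Since $\delta$ was arbitrary,
\begin{equation}\label{low}
C(E,T)\ge(1-o(1))\,\pi ET/2\qquad(E\to0).
\end{equation}

For $N$ lines we use (\ref{low}) on one line, or (\ref{high}) with the energy $E/N$ on each. By dilation covariance $C$ and $M$ depend only on the product $ET$. Comparison with (\ref{main}) and (\ref{count}) gives our last statement.

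\subsubsection{Theorem (Sharpness for photons)}
\emph{For $N$ photon lines, the quotient of $C(E,T)$ and $\frac N3\ln\cosh\sqrt{3\pi ET/N}$ tends to $1$ both for $ET\to0$ and for $ET\to\infty$. The number of signals which can be identified without error satisfies
\[
\ln M(E,T)\sim\sqrt{\pi NET/3}\qquad(ET\to\infty).
\]}

\noindent We do not claim equality in (\ref{main}) at intermediate values of $ET$.

\newpage
\end{document}
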